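\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\DeclareMathOperator{\cp}{CP}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T_n^d}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\zero}{\mathbf 0}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\vspace{5pt}\noindent{\bf #1.}}

\title{A short proof of the rigidity of 3-colorings\\ of the discrete torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldheim and Peled proved that in high dimensions a uniform proper
$3$-coloring of the even discrete torus is almost constant on one of the two
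sublattices, and that it is very likely to be the reduction modulo $3$ of a
height function on the torus. We give a short, self-contained proof of both
statements, for every even side length. It needs neither their discrete
topology nor any enumeration of high-dimensional cutsets.

The main step is a count of height functions on the hypercube, obtained by
building them one level at a time. The chessboard estimate carries this count
to the torus, where it remains only to count paths in the plane. The bounds
improve slightly on the original ones. In particular, the expected density of
defects is at most $e^{-cd}$, which is optimal up to the value of $c$.
\end{abstract}

\section{Introduction}

Let $n\ge2$ be even and let $\TT=(\Z/n\Z)^d$ be the discrete torus, with
bipartition classes $V^0$ and $V^1$. A function $f\colon\TT\to\{0,1,2\}$ is a
\emph{proper $3$-coloring} if adjacent vertices receive different values.
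Throughout the paper $f$ is a uniformly random proper $3$-coloring. The density
of the color $k$ in the class $V^i$ is
\[
\cp_{i,k}(f):=\frac{|f^{-1}(k)\cap V^i|}{|V^i|}.
\]
Our purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{thm:main}
There are constants $d_0,c>0$ such that, for all $d\ge d_0$, all even $n$ and
each color $k$,
\[
\E\Big(\min_{i\in\{0,1\}}\cp_{i,k}(f)\Big)\le e^{-cd}.
\]
\end{theorem}

In words, every color lives almost entirely on one class, so that one of the
classes is almost monochromatic. With $\exp(-cd/\log^2d)$ on the right-hand
side, this is the main theorem of Feldheim and Peled \cite[Theorem~1.1]{FP}.

\subsection{Height functions and their slope}\label{sec:lift}

A \emph{height function} on a graph is an integer-valued function on its
vertices whose increment across every edge is $\pm1$. Regard $f$ as an
$n$-periodic coloring of $\Z^d$, and label each oriented edge $(u,v)$ by the
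element of $\{-1,1\}$ congruent to $f(v)-f(u)$ modulo $3$. The sum of the labels
around a unit square is a multiple of $6$ of absolute value at most $4$, so it
vanishes. The labels are therefore the increments of a height function $h$ on
$\Z^d$. We normalize it by $h(\zero)=f(\zero)$, so that $h\equiv f\pmod 3$.

As the increments are periodic, there is a vector $m\in\Z^d$, the \emph{slope},
with
\begin{equation}\label{eq:slope}
h(x+ne_i)=h(x)+m_i\qquad\text{for all $x\in\Z^d$ and $1\le i\le d$}.
\end{equation}
The coloring is the reduction modulo $3$ of a height function on $\TT$ exactly
when $m=\zero$. We prove two results on $h$.

\begin{theorem}\label{thm:slope}
There are constants $d_0,c>0$ such that, for all $d\ge d_0$, all even $n$ and
all integers $t\ge1$,
\[
\P(\|m\|_\infty\ge t)\le\exp\Big(-\frac{c\,t\,n^{d-1}}{d\log d}\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:twopoint}
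There are constants $d_0,c>0$ such that, for all $d\ge d_0$, all even $n$ and
all $u,v\in\{0,\dots,n-1\}^d$,
\[
\P(|h(u)-h(v)|\ge3)\le e^{-cd}.
\]
\end{theorem}

Theorem~\ref{thm:main} is deduced from Theorem~\ref{thm:twopoint} in
Section~\ref{sec:deduction}. Section~\ref{sec:prelim} collects notation and
outlines the argument, which occupies Sections~\ref{sec:cube},
\ref{sec:torus} and~\ref{sec:peierls}.

\subsection{Remarks on the results}

The case $t=1$ of Theorem~\ref{thm:slope} gives \cite[Theorem~1.2]{FP}, with
$\log d$ in place of $\log^2d$. In particular $\P(m=\zero)\ge\frac12$ for large
$d$, so the general case gives the bound of \cite[Theorem~2.4]{FP} on the ratio
between the number of colorings with a given slope and the number with slope
zero. By \cite[Proposition~1.3]{FP}, the expectation in Theorem~\ref{thm:main}
is at least $e^{-Cd}$, so only the constant in that theorem can be improved.

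The proof in \cite{FP} develops a theory of discrete hypersurfaces in order to
map the colorings of a given non-zero slope injectively to height functions on
the torus that have a long level set. It then applies Peled's estimates for such
level sets \cite{P}, which rest on a delicate analysis of odd cutsets. Neither
part is used here. The only results we quote without proof are Finner's form of
H\"older's inequality and the Hoeffding--Azuma inequality.

\subsection{Background and related works}

Rigidity under ordered boundary conditions was proved by Peled \cite{P} and by
Galvin, Kahn, Randall and Sorkin \cite{GKRS}. It was extended to low positive
temperature by Feldheim and Spinka \cite{FS}, and to more colors by Peled and
Spinka \cite{PS}. On the torus, Galvin and Randall \cite{GR} showed that each
color is unevenly divided between the two classes. All of these works analyze
contours in $d$ dimensions. For fixed $n$ and $d\to\infty$, see Engbers and
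Galvin \cite{EG} and Jenssen and Keevash \cite{JK}.

Height functions on the hypercube were studied by Kahn \cite{K}, using entropy,
and then by Galvin \cite{G}, who found their asymptotic number.
Section~\ref{sec:cube} takes two ideas from \cite{K}: to order the cube by
levels, and to classify vertices by whether their neighbors have a common
height. Our count replaces the entropy estimates by an exact identity for a
sequential sampling procedure, followed by Finner's inequality. The use of that
inequality in place of Shearer's entropy inequality appears in Lubetzky and
Zhao \cite{LZ}.

The closest work in overall strategy is that of Hadas and Peled \cite{HP} on the
hard-core model. They estimate a partition function on $\mathbb T_6^d$ in terms
of the roughness of a smoothed configuration, and transfer the estimate to the
lattice by the chessboard estimate \cite{FILS} and a Peierls argument. They also
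anticipate that the transfer adapts to other models. We follow this plan, with
two changes. We reflect unit cubes, which is what allows every even $n$. We also
transfer an exponential moment rather than a probability, which compensates for
the small size of the cubes. Keevash \cite{Kee} sharpened the result of
\cite{HP}, and Section~\ref{sec:twopoint} uses a planar Peierls argument of the
same form as his. Reflection positivity in two-dimensional layers is applied to
sloped height functions at low temperature by Adhikari, Gheissari and Peled
\cite{AGP}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:deduction}

The deduction is as in \cite[Section~1.4]{FP}. Identify the vertices of $\TT$
with $\{0,\dots,n-1\}^d$. If $u\in V^0$ and $v\in V^1$ have the same color, then
$h(u)-h(v)$ is an odd multiple of $3$. Averaging Theorem~\ref{thm:twopoint} over
$u$ and $v$ gives $\E(\cp_{0,k}\cp_{1,k})\le e^{-cd}$. Hence
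\[
\E\min(\cp_{0,k},\cp_{1,k})\le\E\sqrt{\cp_{0,k}\cp_{1,k}}\le e^{-cd/2}.
\]

\section{Preliminaries and Overview}\label{sec:prelim}

\subsection{Definitions and standard tools}

\heading{Conventions} The dimension $d$ is always assumed to exceed a large
absolute constant. The letter $c$ denotes positive absolute constants, which may
change from line to line. We write $Q:=\{0,1\}^d$, $M:=2^d$ and $N:=n^d$. A
\emph{facet} of $Q$ is one of the $2d$ subsets obtained by fixing one
coordinate. Note that the law of $h$, up to an additive integer constant, is
invariant under translations, coordinate permutations and coordinate reflections
of $\Z^d$.

\heading{Rounded averages} For an integer-valued function $g$ on a finite
non-empty set $A$, let
\[
\langle g\rangle_A:=\Big\lfloor\frac12+\frac1{|A|}\sum_{v\in A}g(v)\Big\rfloor .
\]
Call $g\colon\Z^d\to\Z$ \emph{Lipschitz} if it changes by at most one across
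each edge. If $g$ is Lipschitz and satisfies \eqref{eq:slope}, then the same is
true of $x\mapsto\langle g\rangle_{x+A}$.

\heading{Two quoted inequalities} \emph{Finner's inequality} \cite{F} states the
following. Let $Y_1,\dots,Y_s$ be non-negative functions of finitely many
independent random variables, and let $p\ge1$. If each variable is an argument
of at most $p$ of the functions, then
\[
\E\prod_iY_i\le\prod_i(\E Y_i^p)^{1/p}.
\]
The \emph{Hoeffding--Azuma inequality} states that a sum of $\ell$ martingale
differences, each bounded by one in absolute value, has absolute value at least
$s$ with probability at most $2e^{-s^2/(2\ell)}$.

\heading{Two elementary lemmas} The first is the $L^1$ Poincar\'e inequality on
the hypercube.

\begin{lemma}\label{lem:poincare}
For every $g\colon\{0,1\}^\ell\to\Z$ there is an integer $a$ such that
\[
\sum_v|g(v)-a|\le\sum_{\text{edges }uv}|g(u)-g(v)|.
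\]
\end{lemma}
\begin{proof}
Join each ordered pair $(u,v)$ by the path that corrects the coordinates from
first to last. Each edge is used by $2^\ell$ pairs, so $\sum_{u,v}|g(u)-g(v)|$
is at most $2^\ell$ times the right-hand side. Take $a=g(u)$ for the best $u$.
\end{proof}

The second is planar duality. A \emph{dual path} of length $\ell$ in $\Z^2$ is a
sequence of $\ell$ distinct edges, crossed in turn by a walk between adjacent
unit squares. Given the first edge and the direction in which it is crossed,
there are at most $3^{\ell-1}$ of them.

\begin{lemma}\label{lem:dual}
Let $R\subset\Z^2$ be a rectangle with sides of positive length, and let
$A\subset R$ contain exactly one of its two bottom corners. Then there is a dual
path that enters $R$ through the bottom side, leaves through another side, and
consists of edges of $R$ with exactly one endpoint in $A$.
\end{lemma}
\begin{proof}
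Form a graph whose vertices are the unit squares of $R$, a vertex $\alpha$ for
the bottom side, and a vertex $\beta$ for the other three sides. Each edge of
$R$ with exactly one endpoint in $A$ joins the two vertices that it borders. The
squares have even degree and $\alpha$ has odd degree, so $\alpha$ is connected
to $\beta$.
\end{proof}

\subsection{Proof overview}

Build a height function on $Q$ level by level. At each vertex one has either two
choices or one, and we call the vertex free or forced accordingly. In an ordered
configuration the two types alternate, giving $2^{M/2}$ possibilities. An edge
with two forced endpoints loses entropy. An edge with two free endpoints gains
entropy, but it is unlikely, because a vertex is free only if all its free lower
neighbors made the same choice. In Section~\ref{sec:cube} we show that both
kinds of edge carry a net cost. When there are few of them, the average height
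on every facet is typically close to one and the same integer, and we call the
cube flat.

In Section~\ref{sec:torus} we deduce that on the torus each unit cube that is
not flat costs a factor $e^{-c/d}$. This is too weak for a Peierls argument.
However, the costs of different cubes multiply, and in
Section~\ref{sec:peierls} we group the cubes into blocks of about $d^3$ each.
Averaging and rounding $h$ over the blocks gives a Lipschitz function $\Lambda$
with the same slope as $h$, each of whose steps costs at least a factor
$e^{-d}$. Both theorems then follow by counting dual paths of steps in
two-dimensional planes.

\section{Height Functions on the Hypercube}\label{sec:cube}

This section contains the main estimate of the paper. The torus plays no role in
it. Let $\HH$ be the set of height functions $g$ on $Q$ with $g(\zero)=0$.

\begin{defin}
A height function $g$ on $Q$ is \emph{flat} if there is an integer $a$ such that
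the average of $g$ on every facet lies in $(a-\frac12,a+\frac12)$. Its
\emph{roughness} is
\[
w(g):=\begin{cases}
\frac1M\,|\{v\in Q:|g(v)-\langle g\rangle_Q|\ge2\}|&\text{if $g$ is flat},\\
1&\text{otherwise}.
\end{cases}
\]
\end{defin}

Since $Q$ is the union of two opposite facets, the integer $a$ must equal
$\langle g\rangle_Q$. The roughness is unchanged by the symmetries of $Q$ and by
adding an integer to $g$.

\begin{propos}\label{prop:cube}
There is an absolute constant $c_0>0$ such that, with
$\kappa:=\frac{\log2}{48d}$ and $\eps:=e^{-c_0d}$,
\[
3\sum_{g\in\HH}e^{\kappa Mw(g)}\le2^{M/2}e^{\eps M}.
\]
\end{propos}

We set up the sampling procedure in Section~\ref{sec:free}, use it to count in
Section~\ref{sec:count}, and prove the proposition in
Section~\ref{sec:cubeproof}.

\subsection{Free and forced vertices}\label{sec:free}

The \emph{level} $|v|$ of $v\in Q$ is its number of non-zero coordinates. A
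vertex on level $j$ has $j$ \emph{lower neighbors}, on level $j-1$, and $d-j$
upper neighbors. Two distinct lower neighbors $u,u'$ of $v$ have a common lower
neighbor, their coordinatewise minimum $u\wedge u'$. Thus, if a height function
$g$ is given on the levels below $v\ne\zero$, its values on the lower neighbors
of $v$ differ by $0$ or $2$. There are two cases, each of which defines an
integer $\phi(v)$.
\begin{itemize}
\item The lower neighbors have a common height $\phi(v)$. Then $v$ is
\emph{free}: both $g(v)=\phi(v)+1$ and $g(v)=\phi(v)-1$ are allowed.
\item The lower neighbors take both heights $\phi(v)\pm1$. Then $v$ is
\emph{forced}: only $g(v)=\phi(v)$ is allowed.
\end{itemize}
We declare $\zero$ to be forced, with $\phi(\zero)=0$. Building $g$ level by
level, with an independent fair coin at each free vertex, defines a probability
measure $\nu$ on $\HH$ with
\begin{equation}\label{eq:nu}
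\nu(g)=2^{-F(g)},\qquad F(g):=\text{the number of free vertices}.
\end{equation}
Let $D_+$ and $D_-$ be the numbers of edges whose endpoints are both free and
both forced, respectively, and let $D:=D_++D_-$.

\begin{lemma}\label{lem:identities}
For every $g\in\HH$,
\[
F=\frac M2+\frac{D_+-D_-}d\qquad\text{and}\qquad
\sum_{\text{edges }uv}|\phi(u)-\phi(v)|=D.
\]
\end{lemma}
\begin{proof}
Summing the degrees of the free vertices and subtracting those of the forced
vertices gives $dF-d(M-F)=2D_+-2D_-$, which is the first identity.

For the second, let $u$ be a lower neighbor of $v$. If $v$ is free then
$\phi(v)=g(u)$, which equals $\phi(u)\pm1$ if $u$ is free and $\phi(u)$ if $u$
is forced. If both are forced then $|\phi(u)-\phi(v)|=|g(u)-g(v)|=1$. Finally,
suppose $v$ is forced and $u$ is free. Choose a lower neighbor $u'$ of $v$ with
$\{g(u),g(u')\}=\{g(v)-1,g(v)+1\}$. Then $u\wedge u'$, being adjacent to both,
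has height $g(v)$. Hence $\phi(u)=g(u\wedge u')=g(v)=\phi(v)$.
\end{proof}

\subsection{A weighted count}\label{sec:count}

\begin{lemma}\label{lem:count}
We have $\sum_{g\in\HH}2^{D(g)/(6d)}\le2^{M/2}\exp(e^{-cd}M)$.
\end{lemma}
\begin{proof}
For a vertex $v$ with $r$ free lower neighbors, set
\[
X_v:=\begin{cases}7r&\text{if $v$ is free},\\
-5(|v|-r)&\text{if $v$ is forced},\end{cases}
\]
so that $\sum_vX_v=7D_+-5D_-=6(D_+-D_-)+D$. By \eqref{eq:nu} and
Lemma~\ref{lem:identities},
\begin{equation}\label{eq:tilt}
\sum_{g\in\HH}2^{D/(6d)}=\E_\nu\,2^{F+D/(6d)}
=2^{M/2}\,\E_\nu\prod_v2^{X_v/(6d)}.
\end{equation}

Let $\FF_j$ be the $\sigma$-algebra generated by the heights on levels
$0,\dots,j$. Fix $j\ge d/4+1$ and condition on $\FF_{j-2}$. This determines
which vertices on level $j-1$ are free, and under $\nu$ the heights on that
level are now independent. For $|v|=j$, the number $r$ is determined, and $X_v$
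is a function of the heights of the lower neighbors of $v$.

For $v$ to be free, all its lower neighbors must agree. If $r<j$, one of them is
forced and each of the $r$ free ones must match it, which has probability at
most $2^{-r}$. If $r=j$, the probability is at most $2^{1-j}$. Put
$\rho:=2^{-1/8}$. For $r<j$ we obtain
\[
\E_\nu\big(2^{X_v/8}\mid\FF_{j-2}\big)\le2^{-r}2^{7r/8}+2^{-5(j-r)/8}
\le\rho^r+\rho^{j-r}\le1+\rho^j,
\]
where the last step is $(1-\rho^r)(1-\rho^{j-r})\ge0$. For $r=j$ the same
expectation is at most $2^{1-j}2^{7j/8}+1=1+2\rho^j$.

Each vertex on level $j-1$ has $d-j+1\le3d/4$ upper neighbors. Finner's
inequality with $p=3d/4$ therefore gives
\[
\E_\nu\Big(\prod_{|v|=j}2^{X_v/(6d)}\Bigm|\FF_{j-2}\Big)
\le\prod_{|v|=j}\E_\nu\big(2^{X_v/8}\mid\FF_{j-2}\big)^{1/p}
\le\exp\Big(2\rho^{d/4}\binom dj\Big).
\]
The factors in \eqref{eq:tilt} with $|v|<j$ are $\FF_{j-2}$-measurable, so we
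may apply this bound successively for $j=d,d-1,\dots$, as long as $j\ge d/4+1$.
The remaining factors have $|v|<d/4+1$. Each is at most $2^{7/6}<e$, and there
are at most $e^{-cd}M$ of them by the Hoeffding--Azuma inequality. Thus the last
expectation in \eqref{eq:tilt} is at most $\exp(2\rho^{d/4}M+e^{-cd}M)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cube}}\label{sec:cubeproof}

Let $\mathcal E$ be the set of $g\in\HH$ such that $D<M/8$ and
\begin{equation}\label{eq:biased}
\Big|\sum_{v\in J}\big(g(v)-\phi(v)\big)\Big|\ge\frac M8
\qquad\text{for some facet $J$}.
\end{equation}
We claim that $Mw(g)\le8D$ for $g\notin\mathcal E$. This is clear if $D\ge M/8$,
so suppose that $D<M/8$ and \eqref{eq:biased} fails. By
Lemmas~\ref{lem:poincare} and~\ref{lem:identities} there is an integer $a$ with
$\sum_v|\phi(v)-a|\le D$. For every facet $J$ we then have
$|\sum_{v\in J}(g(v)-a)|<M/4=|J|/2$. So $g$ is flat and $\langle g\rangle_Q=a$.
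Since $|g-\phi|\le1$, a vertex with $|g(v)-a|\ge2$ has $\phi(v)\ne a$, and there
are at most $D$ such vertices. The claim follows. It shows that
$e^{\kappa Mw(g)}\le2^{D/(6d)}$ outside $\mathcal E$, so these terms are covered
by Lemma~\ref{lem:count}.

Under $\nu$, the variables $g(v)-\phi(v)$, listed in order of level, are
martingale differences bounded by one. Applying the Hoeffding--Azuma inequality
to each facet gives $\nu(\mathcal E)\le4de^{-M/64}$. On $\mathcal E$ we have
$F\le M/2+M/(8d)$ by Lemma~\ref{lem:identities}. Hence, by \eqref{eq:nu},
\[
\sum_{g\in\mathcal E}e^{\kappa Mw(g)}
\le2^{M/(48d)}\cdot2^{M/2+M/(8d)}\cdot4de^{-M/64}\le2^{M/2}.
\]
Altogether, the left-hand side in the proposition is at most
$6\cdot2^{M/2}\exp(e^{-cd}M)$. Any $c_0<\min(c,\log2)$ will do.\qed

\section{From the Hypercube to the Torus}\label{sec:torus}

For $x\in\Z^d$, let $w_x$ be the roughness of the restriction of $h$ to the cube
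$x+Q$. It depends only on the colors in that cube, so $w_x$ is also defined for
$x\in\TT$. The following proposition is all that we shall need from
Section~\ref{sec:cube}.

\begin{propos}\label{prop:torus}
For every $S\subseteq\TT$,
\[
\E\exp\Big(\kappa\sum_{x\in S}w_x\Big)\le e^{\eps|S|}.
\]
\end{propos}
\begin{proof}
Write $G_S:=\exp(\kappa\sum_{x\in S}w_x)$ and $Z(S):=e^{-\eps|S|}\,\E G_S$. We
must show that $Z(S)\le1$.

\heading{The whole torus} Split $\TT$ into $M$ classes according to the parities
of the coordinates. For each class $T$, the $N/M$ cubes $x+Q$ with $x\in T$
partition $\TT$. The colors in such a cube are determined by $f(x)$ and by the
function $h(x+\cdot)-h(x)\in\HH$. Moreover, $\TT$ has at least $2^{N/2}$ proper
colorings, since we may give $V^0$ the color $0$ and use $1$ and $2$ freely on
$V^1$. Ignoring the constraints between different cubes and using
Proposition~\ref{prop:cube}, we get
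\[
\E G_T^M\le2^{-N/2}\Big(3\sum_{g\in\HH}e^{\kappa Mw(g)}\Big)^{N/M}\le e^{\eps N}.
\]
H\"older's inequality over the $M$ classes gives $Z(\TT)\le1$.

\heading{General sets} The reduction to the whole torus is the chessboard
estimate \cite{FILS}. We include its standard proof (see \cite{B}). Fix a
direction $i$ and $s\in\Z$. The reflection $v_i\mapsto2s-v_i$ maps the cube
$x+Q$ to $x^*+Q$, where $x^*$ is obtained by replacing $x_i$ with $2s-1-x_i$.
The map $x\mapsto x^*$ exchanges
\[
H:=\{x\in\TT:x_i\in\{s,\dots,s+n/2-1\}\}
\]
with its complement. Condition on the colors in the hyperplanes $v_i=s$ and
$v_i=s+n/2$. The colorings of the two halves of the torus are then independent,
and their laws are mirror images. For $S_1\subseteq H$, let $Y_{S_1}$ be the
conditional expectation of $G_{S_1}$. Since $w$ is invariant under reflections,
$\E G_{S_1\cup S_2^*}=\E(Y_{S_1}Y_{S_2})$ for all $S_1,S_2\subseteq H$. By the
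Cauchy--Schwarz inequality,
\[
Z(S_1\cup S_2^*)^2\le Z(S_1\cup S_1^*)\,Z(S_2\cup S_2^*).
\]
Consequently, if $S$ maximizes $Z$, then so does $(S\cap H)\cup(S\cap H)^*$.

As $Z(\emptyset)=1$, we may assume that there is a non-empty maximizer. Let $R$
be a largest box, that is, a product of cyclic intervals, contained in some
maximizer. Suppose its $i$th side is $\{s,\dots,s+\ell-1\}$ with $\ell<n$. The
reflection above produces a maximizer containing a box whose $i$th side has
length $\min(2\ell,n)>\ell$ and whose other sides are unchanged. This is
impossible. So $R=\TT$, and the maximum of $Z$ is $Z(\TT)\le1$.
\end{proof}

\section{Proof of the Height Function Theorems}\label{sec:peierls}

In Section~\ref{sec:steps} we define a coarse version of $h$ and show that its
steps are rare. Theorems~\ref{thm:twopoint} and~\ref{thm:slope} are then proved
in Sections~\ref{sec:twopoint} and~\ref{sec:slope}.

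\subsection{Steps of the coarse height}\label{sec:steps}

Let $b:=\lceil3\log_2d\rceil$, so that $d^3\le2^b<2d^3$, and let
$B:=\{0\}^2\times\{0,1\}^b\times\{0\}^{d-2-b}$. For $x\in\Z^d$ define
\[
\lambda(x):=\langle h\rangle_{x+Q},\qquad
\Lambda(x):=\langle\lambda\rangle_{x+B}.
\]
Both functions are Lipschitz and satisfy \eqref{eq:slope}. Call $x$ \emph{flat}
if $h$ is flat on $x+Q$, and \emph{rough} otherwise, in which case $w_x=1$. The
cubes at adjacent points share a facet, so
\begin{equation}\label{eq:agree}
\lambda(x)=\lambda(y)\qquad\text{whenever $x$ and $y$ are adjacent and flat}.
\end{equation}

We work in the planes $\Z^2\times\{z\}$ with
\[
z\in I:=\{0,2,\dots,n-2\}^b\times\{0,1,\dots,n-1\}^{d-2-b},
\qquad|I|=2^{-b}n^{d-2}.
\]
The blocks $x+B$ with $x\in\{0,\dots,n-1\}^2\times I$ partition the torus. An
edge $xy$ in one of these planes is a \emph{step} if $\Lambda(x)\ne\Lambda(y)$.
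Two edges are \emph{congruent} if they differ by a translation in $n\Z^d$. An
edge congruent to a step is itself a step. Put
\[
K:=\frac{\kappa\,2^{b-4}}{b+1},\qquad\text{and note that}\qquad
K\ge\frac{c\,2^b}{d\log d}\ge d.
\]

\begin{lemma}\label{lem:steps}
If $\Gamma$ is a set of pairwise incongruent edges in these planes, then
\[
\P(\text{every edge of $\Gamma$ is a step})\le e^{-K|\Gamma|}.
\]
\end{lemma}
\begin{proof}
For an edge $xy$, the set $\{x,y\}+B$ is a copy of $\{0,1\}^{b+1}$. Suppose it
contains $s$ rough points. By \eqref{eq:agree}, $\lambda$ changes across at most
$(b+1)s$ of its edges, each time by one. Lemma~\ref{lem:poincare} provides an
integer $a$ such that $|\lambda-a|$ has sum at most $(b+1)s$ over this set. If
$(b+1)s<2^{b-1}$, the averages of $\lambda$ over $x+B$ and $y+B$ both lie in
$(a-\frac12,a+\frac12)$, so $\Lambda(x)=\Lambda(y)$. A step therefore requires
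$s\ge2^{b-1}/(b+1)$.

Let $S\subseteq\TT$ be the union of the projections of the sets $\{x,y\}+B$ over
$xy\in\Gamma$. Then $|S|\le2^{b+1}|\Gamma|$, and each point of $S$ arises from
at most four edges. If all edges of $\Gamma$ are steps, it follows that
\[
\kappa\sum_{x\in S}w_x\ge\kappa\cdot\frac{|\Gamma|}4\cdot\frac{2^{b-1}}{b+1}
=2K|\Gamma|.
\]
By Proposition~\ref{prop:torus} and Markov's inequality, this has probability at
most $\exp((2^{b+1}\eps-2K)|\Gamma|)$. Finally, $2^{b+1}\eps\le1\le K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twopoint}}\label{sec:twopoint}

We first compare $\Lambda$ at two points of an axis. Let $1\le r\le n-1$ and
suppose that $\Lambda(re_1)\ne\Lambda(\zero)$. Apply Lemma~\ref{lem:dual} to the
square $\{0,\dots,r\}^2$ in the plane $z=\zero$, with $A$ the set of its points
where $\Lambda=\Lambda(\zero)$. We obtain a dual path of steps from the bottom
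side to another side. Such a path of length $\ell$ must begin at one of the
first $\ell$ or last $\ell$ edges of the bottom side. The edges of the square
are pairwise incongruent, so Lemma~\ref{lem:steps} gives
\begin{equation}\label{eq:axis}
\P\big(\Lambda(re_1)\ne\Lambda(\zero)\big)
\le\sum_{\ell\ge1}2\ell\,3^{\ell-1}e^{-K\ell}\le3e^{-d}.
\end{equation}

Next we return from $\Lambda$ to $h$. Put $\delta:=\eps/\kappa$.
Proposition~\ref{prop:torus} with $S=\{x\}$ and Jensen's inequality give
$\E w_x\le\delta$. If every point of $x+B$ is flat, then $\lambda$ is constant
on $x+B$ by \eqref{eq:agree}. Hence
\begin{equation}\label{eq:block}
\P\big(\lambda(x)\ne\Lambda(x)\big)\le2^b\delta.
\end{equation}
By reflection symmetry, $\P(|h(v)-\lambda(x)|\ge2)$ is the same for all
$v\in x+Q$. It thus equals the expected proportion of $v\in x+Q$ with
$|h(v)-\lambda(x)|\ge2$, and this proportion never exceeds $w_x$. Taking $v=x$,
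\begin{equation}\label{eq:site}
\P\big(|h(x)-\lambda(x)|\ge2\big)\le\delta.
\end{equation}

By \eqref{eq:axis} and \eqref{eq:block},
$\P(\lambda(re_1)\ne\lambda(\zero))\le2^{b+1}\delta+3e^{-d}$. By symmetry, the
same bound holds for any two points of $\{0,\dots,n-1\}^d$ that differ in just
one coordinate. Passing from $u$ to $v$ one coordinate at a time, and using
\eqref{eq:site} at both ends, we conclude that
\[
\P(|h(u)-h(v)|\ge3)\le2\delta+d\big(2^{b+1}\delta+3e^{-d}\big).
\]
This is at most $e^{-cd}$, because $2^b$ and $1/\kappa$ are polynomially bounded
in $d$.\qed

\subsection{Proof of Theorem~\ref{thm:slope}}\label{sec:slope}

Suppose that $|m_1|\ge t$. Fix $z\in I$ and $j\in\{0,\dots,t-1\}$. Consider the
rectangle $\{-L,\dots,L\}\times\{0,\dots,n-1\}$ in the plane of $z$, and let $A$
be the set of its points where $\Lambda\le j$. Since $\Lambda$ satisfies
\eqref{eq:slope} and $m_1\ne0$, for large $L$ one vertical side lies in $A$ and
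the other is disjoint from $A$. The dual path given by Lemma~\ref{lem:dual} must
then run from the bottom to the top, so it has at least $n$ edges. Let
$\gamma_{z,j}$ consist of its first $n$ edges. As $\Lambda$ is Lipschitz, it
takes the values $j$ and $j+1$ at the two ends of each of them.

We check that the $tn|I|$ edges obtained in this way are pairwise incongruent.
If an edge of $\gamma_{z,j}$ is congruent to an edge of $\gamma_{z',j'}$, then
$z=z'$ and the two edges differ by $qne_1$ for some $q\in\Z$. By
\eqref{eq:slope}, $|j-j'|=|qm_1|$. Since $|j-j'|<t\le|m_1|$, we get $q=0$ and
$j=j'$, so the two are the same edge of the same path.

Up to translation by $n\Z e_1$, there are at most $n3^{n-1}\le6^n$ possibilities
for each of the $t|I|$ paths. A union bound over the pairwise incongruent
choices, together with Lemma~\ref{lem:steps}, yields
\[
\P(|m_1|\ge t)\le\big(6^ne^{-Kn}\big)^{t|I|}
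\le\exp\Big(-\frac K{2^{b+1}}\,t\,n^{d-1}\Big)
\le\exp\Big(-\frac{c\,t\,n^{d-1}}{d\log d}\Big).
\]
The same holds for each coordinate of $m$. The factor $d$ from summing over the
coordinates is absorbed by decreasing $c$, as $n^{d-1}\ge2^{d-1}$.\qed

\section{Remarks and Open Problems}

\begin{enumerate}
\item (The cost of a slope) The factor $d\log d$ in Theorem~\ref{thm:slope}
comes from two sources: Proposition~\ref{prop:cube} charges only $c/d$ per
vertex to a cube that is not flat, and Lemma~\ref{lem:steps} loses a factor
$b+1$. Can it be replaced by an absolute constant?
\item (Other models) The argument of Section~\ref{sec:torus} uses little beyond
reflection positivity. The special feature of three colors is in
Section~\ref{sec:free}, where the level-by-level construction never gets stuck.
It would be interesting to have an equally direct count for more colors or at
positive temperature.
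\item (Low dimensions) The injection of \cite{FP} between slope classes exists
in every dimension and is of independent interest. The present proof bypasses
it, and gives no information when $d$ is small.
\end{enumerate}

\end{document}
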